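# Exotic Leptons and Beyond: A Universal Limit on the Higgs Diphoton Rate

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive an upper limit on the modification of the $h\to\gamma\gamma$ rate in extensions of the standard model by vector-like fermions. It holds for any number of multiplets, any quantum numbers, and any complex Yukawa couplings among them. Let $m$ be the lightest new charged mass, and let the model remain free of Landau poles and of a rapidly decaying vacuum between the fermion threshold $\mu_0=1$ TeV and a scale $\Lambda\le M_{\rm Pl}$. With the 1-loop amplitude and 1-loop running, the relative shift of the Higgs coupling to photons obeys $|\delta\kappa_\gamma|<25\,({\rm TeV}/m)^2/\ln^{3/2}(\Lambda/\mu_0)$ for uncolored fermions. The coefficient becomes 43 if colored fermions are admitted. The CP-odd coupling is bounded at the same time. Earlier limits on this coupling were obtained numerically, one model at a time. For four values of $\Lambda/\mu_0$ between $550$ and $2\times10^{12}$, we give uncolored models that fix the largest possible effect to within a factor of 2.0 to 3.2.

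## I. Introduction

The Higgs coupling to two photons is loop induced in the Standard Model (SM), so it responds to any charged particle whose mass depends on the Higgs field [1,2]. The projected sensitivities are about $2.4\%$ at the HL-LHC and $0.69\%$ with future lepton colliders (see [3]). If a deviation is found, one will want to know how heavy the responsible particles can be, and whether they can all be fermions.

Vector-like leptons can change the diphoton rate while leaving gluon fusion untouched. However, their Yukawa couplings destabilize the Higgs potential [4,5]. Altmannshofer, Bauer and Carena [6] showed that exotic hypercharges give the same effect with smaller Yukawa couplings or heavier leptons. They treated one doublet and one singlet, with largest electric charge two or three, and stopped there because of the hypercharge Landau pole. This leaves open how much can be gained by enlarging the fermion sector further.

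Later work has widened the list of models. Blum, D'Agnolo and Fan [7] refined the stability analysis, and Bizot and Frigerio [8] classified the minimal fermionic extensions. The most general study known to us is that of Nortier, Rigo and Sesma [3], which builds on [9]. They integrate the 2-loop renormalization group equations (RGEs) numerically for copies of a single pair of multiplets, with real couplings and no flavor mixing. They find no clear scaling relation that would control large representations, hypercharges or flavor numbers. For a gauge singlet scalar, a generic perturbativity limit on the diphoton signal was given in [10]. We know of no corresponding limit for the Higgs doublet.

In this work we obtain such a limit in closed form. It rests on three inequalities. The first bounds the amplitude in terms of the lightest physical mass, to all orders in the Higgs vev. The second bounds the charges in the loop by the gauge beta functions. The third bounds how quickly the Yukawa couplings can fall with energy. It is related to the theorem of Coleman and Gross and its extension by Bond and Litim [11], which concern the sum of squared Yukawa couplings. Vacuum stability depends on the sum of fourth powers, which we control using the $SU(2)_L$ symmetry.

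Section II defines the models and our approximations. In Section III we derive the limit, and in Section IV we compare it with explicit models. Section V discusses the implications for colliders and the size of higher order effects. The longer derivations are collected in three appendices.

## II. Models with Arbitrary Quantum Numbers

We add to the SM any finite set of fermion multiplets with gauge invariant Dirac or Majorana masses. Their hypercharges may be any real numbers, and their Yukawa couplings to the Higgs doublet are arbitrary. As in [3], we neglect mixing with SM fermions. Of the SM Yukawa couplings we keep that of the top quark.

After electro-weak symmetry breaking, the charged states are Dirac fermions. We label them by their charge $Q>0$ and count each color separately. Their mass matrices are

$$
\mathcal M_Q(v)=M_Q+v\,y_Q ,\qquad v=174\ {\rm GeV}, \tag{1}
$$

and $m$ is the smallest of all their singular values. Let $\Gamma=+1$ on states of integer isospin and $\Gamma=-1$ on states of half-integer isospin. Vector masses preserve the isospin, while Yukawa couplings change it by $1/2$. Therefore

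$$
\Gamma y_Q\Gamma=-y_Q ,\qquad \Gamma\mathcal M_Q(v)\Gamma=\mathcal M_Q(-v). \tag{2}
$$

We denote by $\Sigma_k$ the sum of the $k$-th powers of the singular values of all Yukawa matrices. It includes the top quark and the neutral fermions, with weight $1/2$ for Majorana states. Thus $\Sigma_4=3y_t^4+\Sigma_4^{\rm new}$.

We assume that the new masses are of the same order, and match to the SM at tree level at a common scale $\mu_0$. Above it we use the 1-loop RGEs, in terms of

$$
\tau=\frac{\ln(\mu/\mu_0)}{8\pi^2},\qquad \tau_\Lambda=\frac{\ln(\Lambda/\mu_0)}{8\pi^2},\qquad z=1-\frac{\tau}{\tau_\Lambda}. \tag{3}
$$

A dot denotes $d/d\tau$.

We call a model *valid up to* $\Lambda$ if, for $0\le\tau<\tau_\Lambda$, all couplings are finite and the Higgs quartic in $V\supset\lambda|H|^4$ satisfies $\lambda\ge-\lambda_*$. The choice $\lambda_*=0$ is the criterion of [6]. The choice $\lambda_*=0.07$ admits a metastable vacuum [7], and is slightly more permissive than the lifetime criterion of [3].

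For numerical statements we take $\mu_0=1$ TeV and

$$
g'^2=0.131,\quad g^2=0.408,\quad g_s^2=1.12,\quad y_t^2=0.72,\quad \lambda(\mu_0)\equiv\lambda_0=0.097 . \tag{4}
$$

These agree at the percent level with the values in [12]. All numbers below are evaluations of the closed expressions given in the text.

## III. $h\to\gamma\gamma$, Landau Pole, and Vacuum Instability Constraints

### A. The $h\to\gamma\gamma$ Amplitude

For $m\gg m_h$, the low energy theorems [1,13] express the CP-even and CP-odd amplitudes through one complex number,

$$
\mathcal A=\sum_Q Q^2\,v\,\partial_v\ln\det\mathcal M_Q=\sum_Q Q^2\,v\,{\rm Tr}\big(\mathcal M_Q^{-1}y_Q\big). \tag{5}
$$

With the SM amplitude $A_{\rm SM}\simeq-6.5$, the partial width relative to the SM is $(1+\delta\kappa_\gamma)^2+\tilde\kappa_\gamma^2$, where

$$
\delta\kappa_\gamma=\frac43\,\frac{{\rm Re}\,\mathcal A}{A_{\rm SM}},\qquad \tilde\kappa_\gamma=2\,\frac{{\rm Im}\,\mathcal A}{A_{\rm SM}} . \tag{6}
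$$

We will bound $\delta\equiv(\delta\kappa_\gamma^2+\tfrac49\tilde\kappa_\gamma^2)^{1/2}$, which is proportional to $|\mathcal A|$.

Fix a charge and write $\mathcal M_\pm=\mathcal M_Q(\pm v)$ and $y=y_Q$. Conjugating with $\Gamma$ gives ${\rm Tr}(\mathcal M_+^{-1}y)=-{\rm Tr}(\mathcal M_-^{-1}y)$. Since $\mathcal M_--\mathcal M_+=-2vy$,

$$
v\,{\rm Tr}(\mathcal M_+^{-1}y)=\frac v2\,{\rm Tr}\big[(\mathcal M_+^{-1}-\mathcal M_-^{-1})y\big]=-v^2\,{\rm Tr}\big(\mathcal M_+^{-1}y\,\mathcal M_-^{-1}y\big). \tag{7}
$$

By (2), $\mathcal M_+$ and $\mathcal M_-$ have the same singular values, so both inverses have operator norm at most $1/m$. The Cauchy–Schwarz inequality then gives

$$
|\mathcal A|\le\frac{v^2}{m^2}\,X,\qquad X\equiv\sum_Q Q^2\,{\rm Tr}\big(y_Q^\dagger y_Q\big). \tag{8}
$$

No expansion in $v$ over the vector masses has been made.

### B. Constraints from the Gauge Couplings

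Within each charge, form as many disjoint pairs as possible, each consisting of one state with $\Gamma=+1$ and one with $\Gamma=-1$. By (2), the rank of $y_Q$ is at most twice the number of pairs of charge $Q$. List the charges of all pairs as $q_1\ge q_2\ge\dots$, continued by zeros. Applying Cauchy–Schwarz to the nonzero singular values yields

$$
X\le K\sqrt{\Sigma_4^{\rm new}},\qquad K=\Big(2\sum_i q_i^4\Big)^{1/2}. \tag{9}
$$

Let $S$ be the sum of $Q^2$ over all new Dirac fermions. We now show that

$$
K\le \tfrac12 S+1+\sqrt2 . \tag{10}
$$

Build up $K$ one pair at a time. After the first pair, $K\ge\sqrt2q_1^2$, so the $i$-th pair raises $K$ by at most $q_i^4/K\le q_i^2$. There are two cases.

If $q_2\ge q_1-1$, we use

$$
\sqrt{2(q_1^4+q_2^4)}-(q_1^2+q_2^2)\le\frac{(q_1^2-q_2^2)^2}{2(q_1^2+q_2^2)}\le(q_1-q_2)^2\le1 .
$$

This gives $K\le1+\sum_iq_i^2\le1+S/2$.

If $q_2<q_1-1$, consider the half-integer isospin member of the first pair. It has an $SU(2)_L$ partner of charge $q_1-1$ or $q_1+1$, and no pair carries either charge. Hence $S\ge2\sum_iq_i^2+(q_1-1)^2$, and

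$$
K-\tfrac12S\le(\sqrt2-1)q_1^2-\tfrac12(q_1-1)^2\le1+\sqrt2 .
$$

This establishes (10).

The gauge couplings run as $1/g_k^2(\tau)=1/g_k^2(0)-b_k\tau$. For $(g',g,g_s)$ the SM values of $b_k$ are $(\tfrac{41}6,-\tfrac{19}6,-7)$, and the new fermions add $\Delta b_k$. The absence of Landau poles requires

$$
b_k\le\frac1{g_k^2(0)\,\tau_\Lambda},\qquad\text{and hence}\qquad g_k^2(\tau)\le\frac{g_k^2(0)}{z}. \tag{11}
$$

Since $\Delta b_1+\Delta b_2=\tfrac43S$, we find

$$
K\le\frac{3}{8\tau_\Lambda}\Big(\frac1{g'^2(0)}+\frac1{g^2(0)}\Big)+\sqrt2-\frac38\le\frac{3.782}{\tau_\Lambda}+1.04 . \tag{12}
$$

### C. Vacuum Stability

It remains to bound $\Sigma_4$ at $\mu_0$. The Higgs quartic runs according to [14]

$$
\dot\lambda=12\lambda^2+2(\Sigma_2-\gamma_g)\lambda-\Sigma_4+G, \tag{13}
$$

with $\gamma_g=\tfrac94g^2+\tfrac34g'^2$ and $G=\tfrac3{16}(3g^4+2g^2g'^2+g'^4)$.

Two effects could make a large $\Sigma_4(0)$ harmless. Large gauge charges make the Yukawa couplings fall quickly. Many flavors make $\Sigma_2$ large, which pushes a positive $\lambda$ upwards. Both must be controlled.

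Let $C_i=\sum_kg_k^2C_k(i)$ be the sum of the quadratic Casimirs of multiplet $i$, weighted by the squared gauge couplings. Let $D(\tau)$ be the largest value of $3(C_i+C_j)$ among pairs of multiplets that can have a Yukawa coupling, including the top quark. In Appendix A we prove that, for any Yukawa matrices,

$$
\dot\Sigma_2\ge(\Sigma_2-D)\,\Sigma_2,\qquad \dot\Sigma_4\ge2(\Sigma_2-D)\,\Sigma_4 . \tag{14}
$$

Choose any number $p\ge\tau_\Lambda D(0)$. By (11), $D(\tau)\le p/(\tau_\Lambda z)$.

The first inequality in (14) then gives $d(z^p/\Sigma_2)/d\tau\le-z^p$. As $1/\Sigma_2$ stays positive up to $\tau_\Lambda$, integration from $\tau$ to $\tau_\Lambda$ gives $\Sigma_2\le(p+1)/(\tau_\Lambda z)$. This is a version of the quasi-fixed point bound of [15].

Now define $Z=\exp(-\int_0^\tau\Sigma_2)$. The bound on $\Sigma_2$ and the second inequality in (14) imply

$$
z^{p+1}\le Z\le1,\qquad Z^2\,\Sigma_4\ge\Sigma_4(0)\,z^{2p}. \tag{15}
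$$

The rescaled quartic $\hat\lambda=Z^2\lambda$ obeys $d\hat\lambda/d\tau=Z^2(12\lambda^2-2\gamma_g\lambda+G-\Sigma_4)$. For $\lambda\ge0$, the first two terms contribute at most $12\hat\lambda^2/Z^2$. For $-\lambda_*\le\lambda<0$, they contribute at most $12\lambda_*^2+2\gamma_g\lambda_*$. Writing $\hat\lambda_+=\max(\hat\lambda,0)$, we have in both cases

$$
\frac{d\hat\lambda}{d\tau}\le\frac{12\hat\lambda_+^2}{z^{2p+2}}+\frac{G_*}{z^2}-\Sigma_4(0)\,z^{2p},\qquad G_*=G(0)+2\gamma_g(0)\lambda_*+12\lambda_*^2 . \tag{16}
$$

Set $P=2p+1$ and consider the comparison function

$$
\ell=\lambda_0+G_*\tau_\Lambda\frac{1-z}{z}-\big(\Sigma_4(0)-12\lambda_0^2\big)\,\tau_\Lambda\frac{1-z^P}{P}. \tag{17}
$$

Suppose that $\ell<-\lambda_*$ at some $z_1\in(0,1)$. We can write

$$
\lambda_0z^P-\ell=B\,(1-z^P)-G_*\tau_\Lambda\frac{1-z}{z}
$$

with a constant $B$. This expression is positive at $z_1$, which forces $B>0$. It is then concave in $z$ and vanishes at $z=1$, so it is non-negative on $[z_1,1]$.

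On this interval we therefore have $12\ell_+^2/z^{2p+2}\le12\lambda_0^2z^{2p}$. It follows that $\ell$ satisfies (16) with the inequality reversed. Since $\ell$ and $\hat\lambda$ start from the same value, $\hat\lambda\le\ell$ on the interval. At $z_1$ this gives $\lambda=\hat\lambda/Z^2<-\lambda_*$, contrary to our assumption on the model.

Thus $\ell\ge-\lambda_*$ for every $z\in(0,1)$, which means

$$
\Sigma_4^{\rm new}(0)\le\frac{P}{\tau_\Lambda(1-z^P)}\Big[\lambda_0+\lambda_*+G_*\tau_\Lambda\frac{1-z}{z}\Big]+12\lambda_0^2-3y_t^4(0). \tag{18}
$$

### D. The Combined Limit

Equations (6), (8) and (9) give

$$
\delta\le 0.00621\,\Big(\frac{\rm TeV}{m}\Big)^2K\,\sqrt{\Sigma_4^{\rm new}(0)}\,, \tag{19}
$$

where the last two factors are bounded by (12) and (18). The field content now enters only through $p$.

The value of $p$ is limited as well, because multiplets with large Casimirs also contribute to the $b_k$. In Appendix B we show that, for $\tau_\Lambda\le0.47$, one may always take

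$$
p=1.6+6.7\,\tau_\Lambda\quad(\text{uncolored}),\qquad p=3.6+22.4\,\tau_\Lambda\quad(\text{any color}). \tag{20}
$$

This range includes all $\Lambda\le M_{\rm Pl}$.

We choose $z^P=1/10$ in (18) and set $\lambda_*=0.07$, for which $G_*=0.318$. The function $P(10^{1/P}-1)$ decreases with $P$, and is below $3.07$ and $2.66$ in the two cases. We obtain

$$
\tau_\Lambda\Sigma_4^{\rm new}(0)\le0.78+2.13\,\tau_\Lambda\qquad\text{and}\qquad \tau_\Lambda\Sigma_4^{\rm new}(0)\le1.53+7.82\,\tau_\Lambda,
$$

respectively. Together with (12), this bounds $\tau_\Lambda^{3/2}X$ by an increasing function of $\tau_\Lambda$. Its value at $\tau_\Lambda=0.47$ is at most $5.70$ in the first case and $9.75$ in the second. This gives our main result:

$$
\boxed{\ \sqrt{\delta\kappa_\gamma^2+\tfrac49\tilde\kappa_\gamma^2}\;<\;\frac{\mathcal C}{\ln^{3/2}(\Lambda/\mu_0)}\,\Big(\frac{\rm TeV}{m}\Big)^2,\qquad \mathcal C=\begin{cases}25&\text{uncolored},\\ 43&\text{any color}.\end{cases}\ } \tag{21}
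$$

One power of the logarithm comes from the Landau poles, which limit the squared charges. The remaining half power comes from vacuum stability, which limits the Yukawa couplings.

At a given $\Lambda$, a stronger limit follows from (19) with the smaller values of $p$ in Appendix B. Examples are shown in Table I.

| $\tau_\Lambda$ | $\Lambda/\mu_0$ | $p$ | $K$ | $\Sigma_4^{\rm new}(0)$, $\lambda_*=0.07$ | $\delta$, $\lambda_*=0.07$ | $\delta$, $\lambda_*=0$ |
|---|---|---|---|---|---|---|
| 0.08 | $550$ | 1.56 | 48.3 | 9.20 | 91% | 64% |
| 0.125 | $1.9\times10^4$ | 1.96 | 31.3 | 6.90 | 51% | 35% |
| 0.21 | $1.6\times10^7$ | 2.53 | 19.1 | 4.90 | 26% | 17% |
| 0.36 | $2.2\times10^{12}$ | 3.63 | 11.5 | 3.75 | 14% | 8.4% |
| 0.47 | $1.3\times10^{16}$ | 4.74 | 9.09 | 3.61 | 11% | 6.4% |

*Table I. Upper limits (rounded) for arbitrary uncolored fermions, with $z^P=1/10$. The last two columns are to be multiplied by $({\rm TeV}/m)^2$.*

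## IV. Comparison with Explicit Models

To see how much is lost in the inequalities, we take two uncolored Dirac multiplets with isospin and hypercharge

$$
(j,\ Y=q-j),\qquad (j+\tfrac12,\ Y'=q-j-\tfrac12). \tag{22}
$$

For $j=0$ this is, up to charge conjugation, the field content of [6] with $n=q-1$. We add $N$ Majorana triplets without hypercharge or Yukawa couplings. They increase $g$ and thereby help stability, which is the gauge portal mechanism of [12].

We choose equal vector masses $M$ and two Yukawa couplings $y$ and $\pm y$. The states of charge $q-k$, for $k=0,\dots,2j$, then have mass matrices

$$
\begin{pmatrix}M&v\,y_k\\ \pm v\,y_k&M\end{pmatrix},\qquad y_k^2=\frac{2j+1-k}{2j+1}\,y^2 . \tag{23}
$$

It follows that $X=2\sum_k(q-k)^2y_k^2$, and that (8) is saturated to leading order in $v/M$. The upper sign enhances the diphoton rate and the lower sign suppresses it.

In Appendix C we prove that the four models in Table II are valid up to the stated scales for $\lambda_*=0.07$.

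| Model | $j$ | $q$ | $N$ | $y^2(\mu_0)$ | $\Lambda/\mu_0$ | $X$ | $\delta$ | limit / model |
|---|---|---|---|---|---|---|---|---|
| A | 0 | 5 | 24 | 1.45 | $550$ | 72.5 | 45% | 2.0 |
| B | 0 | 4 | 16 | 1.05 | $1.9\times10^4$ | 33.6 | 21% | 2.4 |
| C | 1 | 3 | 4 | 0.60 | $1.6\times10^7$ | 14.4 | 8.9% | 2.9 |
| D | 1 | 5/2 | 0 | 0.45 | $2.2\times10^{12}$ | 7.05 | 4.4% | 3.2 |

*Table II. Explicit models. The column $\delta$ gives the coefficient of $({\rm TeV}/m)^2$ at leading order in $v/m$.*

At each of these scales, the largest effect that any uncolored fermion sector can produce lies between the entries of Tables II and I. Longer chains of multiplets, flavor mixing and CP phases can improve on these simple models by at most the factor in the last column. At fixed $\delta$, this is a factor of at most $1.8$ in the fermion mass.

## V. Collider Implications and Higher Order Effects

### A. Mass of the New Fermions

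A measured deviation turns Table I into an upper limit on the lightest charged mass. Here we ignore the logarithmic drift of the inputs (4) with $\mu_0$.

Suppose uncolored fermions produce a $2.4\%$ deviation. Then $m\lesssim6.2$ TeV if the model is valid up to $550\,\mu_0$, and $m\lesssim2.1$ TeV if it is valid up to the Planck scale. For a $0.69\%$ deviation the corresponding values are $11.5$ TeV and $3.9$ TeV.

For comparison, ATLAS excludes long-lived fermions with charges two to seven up to masses between $1.06$ and $1.60$ TeV [16]. The models of Section IV serve to test the strength of the limit. We do not claim that they are experimentally allowed at $m=1$ TeV.

### B. Higher Order Effects

Our inequalities are exact consequences of the 1-loop equations. Unlike the numerical studies [3,7], they do not include 2-loop running, which in particular shifts the Landau poles of the models in Table II.

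Finite threshold corrections are also omitted, and they need not be small. For $j=0$ and the upper sign in (23), the 1-loop potential raises $\lambda_0$ by $\Sigma_4^{\rm new}/(6\pi^2)$ at $\mu_0=M$. This is equivalent to delaying the effect of $\Sigma_4^{\rm new}$ by $4/3$ units of $\ln\mu$. Such a delay suggests a correction factor $[1-4/(3\ln(\Lambda/\mu_0))]^{-p-1/2}$, which falls from about $1.6$ to $1.2$ across Table I. This is only an estimate of the theoretical uncertainty.

Widely separated fermion thresholds and sizable mixing with SM fermions are not covered by our analysis.

## VI. Conclusions

We have shown that Landau poles and vacuum stability limit the diphoton effect of every vector-like fermion sector with a common threshold and negligible mixing with the SM. At 1-loop order the limit is (21). It is independent of the representations, the number of flavors and the structure of the Yukawa matrices. The gain from exotic hypercharges found in [6] can therefore not be increased indefinitely by any choice of additional fermions.

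We have not determined the exact optimum. For uncolored fermions and a metastable vacuum, explicit models come within a factor of 2.0 to 3.2 of the limit at cutoffs spanning almost ten orders of magnitude. Closing this gap, and extending the inequalities (14) to two loops, are left for future work.

## Appendix A: Yukawa Beta Functions

Write the Yukawa interactions of all Weyl fermions as $-\tfrac12\phi_a\,\psi^T\mathsf Y_a\psi+{\rm h.c.}$ Here $\phi_1,\dots,\phi_4$ are the real components of the Higgs doublet, with $\langle\phi_1\rangle=\sqrt2v$. Define the Hermitian matrices and the normalized trace

$$
\mathcal Y_a=\sqrt2\begin{pmatrix}0&\mathsf Y_a^\dagger\\ \mathsf Y_a&0\end{pmatrix},\qquad {\rm tr}=\tfrac14{\rm Tr}.
$$

Then $\Sigma_k={\rm tr}\,\mathcal Y_1^k$ for even $k$.

The group $SU(2)_L$ maps any unit vector in the space of the $\phi_a$ to any other. For $b\ne1$, the matrices $\mathcal Y(\theta)=\cos\theta\,\mathcal Y_1+\sin\theta\,\mathcal Y_b$ are therefore all unitarily equivalent. In particular, ${\rm tr}\,\mathcal Y_a\mathcal Y_b=\Sigma_2\delta_{ab}$. The general 1-loop beta function [14] becomes

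$$
2\dot{\mathcal Y}_1=\sum_{b=1}^4\Big(\tfrac14\{\mathcal Y_b^2,\mathcal Y_1\}+\mathcal Y_b\mathcal Y_1\mathcal Y_b\Big)+\Sigma_2\mathcal Y_1-3\{C,\mathcal Y_1\}, \tag{A1}
$$

where $C$ is the diagonal matrix of the $C_i$. It follows that

$$
\dot\Sigma_2=\sum_b\Big[\tfrac12{\rm tr}\,\mathcal Y_1^2\mathcal Y_b^2+{\rm tr}(\mathcal Y_1\mathcal Y_b)^2\Big]+\Sigma_2^2-6\,{\rm tr}\,C\mathcal Y_1^2, \tag{A2}
$$

$$
\dot\Sigma_4=\sum_b\Big[{\rm tr}\,\mathcal Y_1^4\mathcal Y_b^2+2\,{\rm tr}\,\mathcal Y_1^3\mathcal Y_b\mathcal Y_1\mathcal Y_b\Big]+2\Sigma_2\Sigma_4-12\,{\rm tr}\,C\mathcal Y_1^4 . \tag{A3}
$$

The second term in each bracket is a vertex correction and can be negative. To eliminate it, note that ${\rm tr}\,\mathcal Y(\theta)^4$ and ${\rm tr}\,\mathcal Y(\theta)^6$ do not depend on $\theta$. Their terms of order $\theta^2$ give, for each $b\neq1$,

$$
\Sigma_4=2\,{\rm tr}\,\mathcal Y_1^2\mathcal Y_b^2+{\rm tr}(\mathcal Y_1\mathcal Y_b)^2,
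$$

$$
\Sigma_6=2\,{\rm tr}\,\mathcal Y_1^4\mathcal Y_b^2+2\,{\rm tr}\,\mathcal Y_1^3\mathcal Y_b\mathcal Y_1\mathcal Y_b+{\rm tr}(\mathcal Y_1^2\mathcal Y_b)^2 .
$$

The $b=1$ terms in (A2) and (A3) equal $\tfrac32\Sigma_4$ and $3\Sigma_6$. Sharing them equally among the other three directions, the two sums over $b$ become

$$
\frac32\sum_{b\ne1}\Big[\Sigma_4-{\rm tr}\,\mathcal Y_1^2\mathcal Y_b^2\Big]\qquad\text{and}\qquad\sum_{b\ne1}\Big[2\Sigma_6-{\rm tr}\,\mathcal Y_1^4\mathcal Y_b^2-{\rm tr}(\mathcal Y_1^2\mathcal Y_b)^2\Big]. \tag{A4}
$$

Both are non-negative by Hölder's inequality for traces, because $\mathcal Y_b$ and $\mathcal Y_1$ have the same eigenvalues.

The gauge term in (A2) satisfies

$$
6\,{\rm tr}\,C\mathcal Y_1^2=\tfrac14\sum_{ij}3(C_i+C_j)\,|(\mathcal Y_1)_{ij}|^2\le D\,\Sigma_2 .
$$

For the gauge term in (A3), consider $f(s)=\ln\|e^{sC}\mathcal Y_1e^{sC}\|_4$, where the norm is the Schatten 4-norm. The matrix is an entire function of $s$, and its norm depends only on ${\rm Re}\,s$. By Hadamard's three lines theorem, $f$ is convex on the real axis. The matrix elements grow at most like $e^{sD/3}$ as $s\to+\infty$, so convexity requires $f'(0)\le D/3$. Since $f'(0)=2\,{\rm tr}(C\mathcal Y_1^4)/\Sigma_4$, we find $12\,{\rm tr}\,C\mathcal Y_1^4\le2D\,\Sigma_4$. This proves (14).

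## Appendix B: Casimirs

In this appendix all couplings are evaluated at $\mu_0$. A Yukawa coupling joins multiplets $(j,Y)$ and $(j+\tfrac12,Y')$ with $|Y-Y'|=\tfrac12$ and a common color representation $R$. For such a pair,

$$
3(C+C')=\gamma_g+6j(j+\tfrac32)\,g^2+6YY'g'^2+6C_2(R)\,g_s^2 . \tag{B1}
$$

For the top quark this is below $10.07$.

Consider first an uncolored pair of Dirac multiplets. With $I_j=j(j+1)(2j+1)/3$, its presence implies

$$
\Delta b_2\ge\tfrac43\,(I_j+I_{j+1/2}),\qquad \Delta b_1\ge\tfrac83\sqrt{(2j+1)(2j+2)}\;|YY'| . \tag{B2}
$$

By (11), the first inequality restricts $\tau_\Lambda$ and the second restricts $YY'$. We obtain

$$
3\tau_\Lambda(C+C')\le\tau_\Lambda\big[\gamma_g+6j(j+\tfrac32)g^2\big]+\frac{9\,(1-\tfrac{41}6g'^2\tau_\Lambda)}{4\sqrt{(2j+1)(2j+2)}} . \tag{B3}
$$

Only the multiplet of integer isospin can be Majorana. In that case its contribution to $\Delta b_2$ is halved, and the last term in (B3) is absent because $YY'=0$. The results are listed in Table III.

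| Pair | Possible only for | Bound on $3\tau_\Lambda(C+C')$ |
|---|---|---|
| top quark | – | $10.07\,\tau_\Lambda$ |
| $j=0$ | – | $1.591-0.40\,\tau_\Lambda$ |
| $j=1/2$ | – | $0.919+2.65\,\tau_\Lambda$ |
| $j=1$ | – | $0.650+6.56\,\tau_\Lambda$ |
| $j=3/2$, Dirac | $\tau_\Lambda\le0.146$ | $0.504+11.6\,\tau_\Lambda$ |
| $j=3/2$, Majorana | $\tau_\Lambda\le0.242$ | $12.04\,\tau_\Lambda$ |
| $j=2$, Dirac | $\tau_\Lambda\le0.074$ | $0.411+17.8\,\tau_\Lambda$ |
| $j=2$, Majorana | $\tau_\Lambda\le0.092$ | $18.2\,\tau_\Lambda$ |
| $j\ge5/2$ | $\tau_\Lambda\le0.064$ | $1.55+1.02\,\tau_\Lambda$ |

*Table III. Gauge contributions to the Yukawa running, for $\tau_\Lambda\le0.47$.*

For the last row we insert $g^2\tau_\Lambda\le1/(\Delta b_2-\tfrac{19}6)$ in (B3), using $\Delta b_2\ge\tfrac43(I_j+\tfrac12I_{j+1/2})$ in the Majorana case. The resulting expressions decrease with $j$. Apart from the term $\gamma_g\tau_\Lambda$, at $j=5/2$ they are below $1.40$ (Dirac) and $1.55$ (Majorana).

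The values of $p$ in Table I are the largest applicable entries, rounded up. Every entry is at most $1.6+6.7\tau_\Lambda$ in its range, which proves the first part of (20).

A colored pair contributes more to $\Delta b_{1,2}$ than an uncolored one, so the electro-weak part of (B1) obeys the same bounds. For the color part, write $6C_2(R)=48\,T(R)/\dim R$, where $T(R)$ is the Dynkin index.

- For a triplet, $6C_2(R)=8$.
- Any other complex representation has $\dim R\ge6$ and $\Delta b_3\ge4T(R)$.
- A nontrivial real representation has $\dim R\ge8$ and $\Delta b_3\ge\tfrac{10}3T(R)$.

In every case $6C_2(R)\le\max(8,\,2\Delta b_3)$. By (11), $6C_2(R)g_s^2\tau_\Lambda\le2+14g_s^2\tau_\Lambda$. Adding this to the uncolored result proves the second part of (20).

## Appendix C: Stability of the Explicit Models

For the models of Section IV, write $\Sigma_2^{\rm new}=n_2y^2$ and $\Sigma_4^{\rm new}=n_4y^4$. Define

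$$
\zeta=\exp\Big[-\int_0^\tau(\Sigma_2-\gamma_g)\Big],\qquad u=\zeta y^2,\qquad u_t=\zeta y_t^2 .
$$

Equations (13) and (A1) become

$$
\frac{\dot u}{u}=\frac{c\,u}{\zeta}-\hat D,\qquad \frac{\dot u_t}{u_t}=\frac{3u_t}{2\zeta}-8g_s^2-\frac23g'^2, \tag{C1}
$$

$$
\dot\zeta=-n_2u-3u_t+\gamma_g\zeta,\qquad \frac{d(\zeta^2\lambda)}{d\tau}=\zeta^2(12\lambda^2+G)-n_4u^2-3u_t^2 . \tag{C2}
$$

Here $\hat D=6j(j+\tfrac32)g^2+6YY'g'^2$. The constants $(n_2,n_4,c)$ are $(2,2,\tfrac32)$ for $j=0$ and $(4,\tfrac{28}9,\tfrac76)$ for $j=1$.

The coefficients $b_{1,2}$ in Table IV place both electro-weak Landau poles above $\tau_\Lambda$ and below the listed value $\bar\tau$. With $x=1-\tau/\bar\tau$, both $g^2$ and $g'^2$ therefore grow at least like $1/x$. The strong coupling is $g_s^2=1.12/w$, where $w=1+7.84\,\tau$.

Consider an interval starting at $\tau=0$ on which $\zeta\ge3/4$. On this interval (C1) implies

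$$
u\le y^2(0)\,x^{r},\qquad u_t\le0.72\,w^{-0.97}, \tag{C3}
$$

for any $0<r\le\bar\tau\,[\hat D(0)-\tfrac43c\,y^2(0)]$. The first bound holds because $\dot u/u\le-r/(\bar\tau x)$ whenever $u\le y^2(0)$. The second follows by comparison if $1.44\,w^{0.03}\le1.3552+0.0873\,w$, which is true for all $w\ge1$.

Inserting (C3) in (C2) gives $\zeta\ge\zeta_-$ and $\zeta^2\lambda\ge\ell_-$, with

$$
\zeta_-=1-n_2y^2(0)\,\bar\tau\,\frac{1-x^{r+1}}{r+1}-9.19\,(w^{0.03}-1)+0.762\,\bar\tau\ln\frac1x, \tag{C4}
$$

$$
\ell_-=\lambda_0-n_4y^4(0)\,\bar\tau\,\frac{1-x^{2r+1}}{2r+1}-0.2111\,(1-w^{-0.94})+0.1168\,\zeta_0^2\,\frac{\tau}{x}. \tag{C5}
$$

Here $\zeta_0$ is any positive lower bound on $\zeta_-$. Both functions are convex in $\tau$, and their minima are given in Table IV.

| Model | $b_1$ | $b_2$ | $\bar\tau$ | $r$ | $\min\zeta_-$ (near $\tau$) | $\zeta_0$ | $\min\ell_-$ (near $\tau$) |
|---|---|---|---|---|---|---|---|
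| A | 565/6 | 59/2 | 0.0831 | 1.22 | 0.870 (0.055) | 0.86 | $-0.0490$ (0.058) |
| B | 365/6 | 113/6 | 0.1302 | 1.15 | 0.848 (0.081) | 0.84 | $-0.0477$ (0.087) |
| C | 209/6 | 23/2 | 0.2192 | 1.65 | 0.773 (0.123) | 0.77 | $-0.0389$ (0.132) |
| D | 127/6 | 37/6 | 0.3975 | 2.62 | 0.761 (0.172) | 0.76 | $-0.0396$ (0.198) |

*Table IV. Parameters and minima of (C4) and (C5).*

In each model $\zeta_0>3/4$, so $\zeta$ cannot reach $3/4$ and the bounds hold for all $\tau<\tau_\Lambda$. The Yukawa couplings therefore stay finite, and $\lambda\ge\min\ell_-/\zeta_0^2>-0.07$.

Finally, we exclude a Landau pole of $\lambda$. There are at most nine nonzero Yukawa singular values $y_i$, counting the three top colors, and each satisfies $2\lambda y_i^2-y_i^4\le\lambda^2$. Hence $\dot\lambda\le21\lambda^2-2\gamma_g\lambda+G$. At $\lambda=(g^2+g'^2)/4$ the right-hand side equals

$$
\tfrac34g^4+\tfrac32g^2g'^2+\tfrac98g'^4\;\le\;\tfrac32g^4+\tfrac{15}8g'^4\;<\;\tfrac14\,(b_2g^4+b_1g'^4).
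$$

The last expression is the derivative of $(g^2+g'^2)/4$. The quartic starts below this curve, so it remains below it up to $\Lambda$.
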